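\documentclass[12pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sym}{\mathop{\rm Sym}\nolimits}
\newcommand{\Alt}{\mathop{\rm Alt}\nolimits}
\newcommand{\finedimo}{{\hfill\hbox{$\square$}\vspace{2pt}}}

\begin{document}

\title{Stable presentation length of amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The stable presentation length of a finitely presented
group was introduced by Yoshida as an algebraic counterpart of the
simplicial volume, and he asked whether it vanishes for all amenable
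groups. In this work we answer his question. We first prove that the
invariant vanishes for every finitely presented residually finite
group having an amenable normal subgroup that is not locally finite;
in particular, the answer is positive for residually finite groups.
We then construct a finitely presented extension of a locally finite
group by $\Z^2$ in which every subgroup of finite index $n$ has
second cohomology of dimension at least $n/2$. Thus the answer is
negative in general, already for elementary amenable groups.
\end{abstract}

\section*{Introduction}

The subject of this paper is the behaviour of the \emph{presentation
length} of an amenable group under passage to subgroups of finite
index. The presentation length $T(\Gamma)$, defined by
Delzant~\cite{Del}, is the least number of triangles in a
presentation complex of $\Gamma$. Cooper~\cite{Cooper} used it to
bound the volume of a closed hyperbolic $3$-manifold, and it is a
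main tool in the proof of Simon's conjecture by Agol and
Liu~\cite{AL}.

The \emph{stable presentation length} $T_\infty(\Gamma)$ (see
Section~\ref{prelim:sec} for the definition) is due to
Yoshida~\cite{Yo}. He showed that for fundamental groups of closed
$3$-manifolds it is comparable to the simplicial volume, and that it
is zero for Seifert manifolds. Now, the simplicial volume of a closed
manifold with amenable fundamental group is zero, and so is the rank
gradient of an infinite finitely presented residually finite amenable
group~\cite{La}. On these grounds Yoshida
asked~\cite[Question~1.1]{Yo} \emph{whether $T_\infty(\Gamma)=0$ for
every finitely presented amenable group $\Gamma$}. Several other
invariants point the same way. The $\ell^2$-Betti numbers of an
infinite amenable group vanish~\cite{CG}, and for residually finite
groups there are vanishing theorems for the rank gradient~\cite{AJN},
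the deficiency gradient~\cite{KN}, and the growth of torsion in
homology~\cite{KKN}.

Our first result is that the answer is positive if $\Gamma$ is
residually finite. In fact it is enough for such a $\Gamma$ to have
an amenable normal subgroup that is not locally finite
(Theorem~\ref{rf:thm}). As in~\cite{AJN,KKN} and in Gaboriau's theory
of cost~\cite{Ga}, the proof cuts a finite quotient into F\o lner
sets. What we need to check is that collapsing these sets makes
almost all the triangles of a presentation either degenerate or
coincide with many others.

The main point of the paper is that without residual finiteness the
answer is negative, even for \emph{elementary} amenable groups
(Theorem~\ref{main:thm}). A non-trivial finitely presented amenable
group with no proper subgroup of finite index would be a
counterexample for a degenerate reason, since for it $T_\infty=T>0$.
No elementary amenable group is of this kind, by a theorem of
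Chou~\cite{Chou}, so one has to control subgroups of arbitrarily
large index. We do this for an explicit group $G$ which is an
extension of a locally finite group by $\Z^2$, and we show that
$T_\infty(G)\geqslant 1/2$.

The group $G$ combines two classical examples. The first one is
Baumslag's metabelian group $K\rtimes\Z^2$~\cite{Ba}. The module $K$
carries an equivariant alternating form with values in the group ring
of $\Z^2$, so the subgroups $K\rtimes L$ have large second
cohomology. This alone does not suffice, because there are further
subgroups of finite index that do not contain $K$. We get rid of
those by letting the second example, Houghton's group~\cite{Ho},
permute infinitely many copies of $K$. The result is finitely
presented because the three rays of Houghton's group can be matched
with the three terms of Baumslag's relation.

Section~\ref{prelim:sec} collects the definitions and the known facts
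that we use, and Section~\ref{rf:sec} deals with residually finite
groups. In Section~\ref{group:sec} we define $G$ and prove that it is
finitely presented, while Section~\ref{main:sec} describes its
subgroups of finite index and contains the proof of the main theorem.
All permutations act on the left.

\section{Preliminaries and main definitions}\label{prelim:sec}

We begin with the two invariants and with one estimate for them in
each direction. We then describe the two groups from which our
example is built.

\paragraph{Presentation length} We write $|r|$ for the length of a
word $r$.

\begin{defn}\cite{Del,Yo}
Let $\Gamma$ be a finitely presented group. Its \emph{presentation
length} and its \emph{stable presentation length} are
$$T(\Gamma)=\min\sum_{r}\max\{0,|r|-2\},\qquad
T_\infty(\Gamma)=\inf_{\Gamma'}\frac{T(\Gamma')}{[\Gamma:\Gamma']}.$$
Here the minimum is over the finite presentations of $\Gamma$, the
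sum is over the relators of the presentation, and the infimum is over
the subgroups $\Gamma'$ of finite index.
\end{defn}

\begin{lemma}\label{upper:lem}
Suppose that a group $N$ acts simplicially on a simply connected
simplicial complex $Z$ of dimension at most $2$, with finitely many
orbits of simplices, and that no non-trivial element maps a simplex
to itself. Then $T(N)$ is at most the number of orbits of triangles.
\end{lemma}

\begin{proof}
The quotient $Z/N$ is a finite complex with fundamental group $N$.
Collapsing a maximal tree, we get a presentation with one relator of
length at most $3$ for each orbit of triangles.
\end{proof}

\begin{lemma}\label{lower:lem}
If $\Gamma$ is finitely presented and $\F$ is a field of
characteristic different from $2$, then
$T(\Gamma)\geqslant\dim H^2(\Gamma;\F)$.
\end{lemma}

\begin{proof}
A presentation realizing $T(\Gamma)$ has $n\leqslant T(\Gamma)$
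relators of length at least $3$. Let $\Gamma_0$ be the group defined
by the same generators and by the remaining relators. Each of these
is trivial, or is the square of a generator or of its inverse, or
allows us to eliminate a generator without making any relator longer.
Hence $\Gamma_0$ is a free product of copies of $\Z$ and $\Z/2$, and
$H_2(\Gamma_0;\F)=0$. Attaching $n$ cells of dimension $2$ to a
$K(\Gamma_0,1)$ gives a complex $Y$ with $\pi_1(Y)=\Gamma$ and
$\dim H_2(Y;\F)\leqslant n$. Finally, $H_2(Y;\F)$ surjects onto
$H_2(\Gamma;\F)$, which is dual to $H^2(\Gamma;\F)$.
\end{proof}

\paragraph{Houghton's group} Let
$\Omega=\{1,2,3\}\times\{1,2,3,\ldots\}$, which we view as a union of
three rays. For $J\subset\Omega$ we denote by $\Sym(J)$ the group of
permutations with \emph{finite} support contained in $J$. The
subgroup $\Alt(\Omega)$ of even permutations in $\Sym(\Omega)$ is an
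infinite simple group.

\begin{defn}\cite{Ho}
\emph{Houghton's group} $H$ consists of the permutations $h$ of
$\Omega$ for which there are integers $\tau_1(h)$, $\tau_2(h)$,
$\tau_3(h)$ such that $h(i,j)=(i,j+\tau_i(h))$ for all $i$ and all
sufficiently large $j$.
\end{defn}

The map $\tau=(\tau_1,\tau_2,\tau_3)$ is a homomorphism onto the
group of triples of integers with zero sum, and its kernel is
$\Sym(\Omega)$. We will use the following result.

\begin{thm}\label{brown:thm}\emph{(Brown~\cite{Br})}
The group $H$ is finitely presented.
\end{thm}

\paragraph{Baumslag's module} Fix a coefficient ring $\Lambda$, which
is either $\Z/p$ for an odd prime $p$, or $\Z$, and let $\F$ be its
field of fractions. Set
$$K=\Lambda[z,\ z^{-1},\ (1+z)^{-1}],$$
and let $Q\cong\Z^2$ be the group of units of $K$ generated by $z$
and $1+z$. The group $Q$ acts on $K$ by multiplication, and $K$ is
additively generated by $Q$. We put
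$$X_1=z,\qquad X_2=1+z,\qquad X_3=1,$$
and we note that each $X_i$ is the sum or the difference of the other
two.

For a homomorphism $\chi:Q\to\R$ let $Q_\chi$ be the monoid
$\{q:\chi(q)\geqslant0\}$. A finitely generated $\Z[Q]$-module is
called \emph{tame} if for each $\chi\neq0$ it is finitely generated
over $\Z[Q_\chi]$ or over $\Z[Q_{-\chi}]$.

\begin{thm}\label{bs:thm}\emph{(Bieri and Strebel~\cite{BS80})}
If $A$ is a tame $\Z[Q]$-module, then $A\rtimes Q$ is finitely
presented.
\end{thm}

The case $m=1$ of the next statement goes back to
Baumslag~\cite{Ba}.

\begin{cor}\label{baumslag:cor}
For every $m\geqslant1$ the group $K^m\rtimes Q$ is finitely
presented.
\end{cor}

\begin{proof}
Let $\chi\neq0$. The three numbers $\chi(X_i)$ are not all equal, so
up to replacing $\chi$ by $-\chi$ their minimum is attained at a
single index $i$. If $j,l$ are the other indices, then
$1=\pm X_j/X_i\pm X_l/X_i$, and $\chi$ is positive on both quotients.
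Multiplying $q\in Q$ by a high power of this identity, we write $q$
as an integral combination of elements of $Q_\chi$. Thus $K$ is
cyclic over $\Z[Q_\chi]$, and $K^m$ is tame.
\end{proof}

\section{Residually finite groups}\label{rf:sec}

The aim of this section is the following vanishing theorem.

\begin{thm}\label{rf:thm}
Let $\Gamma$ be a finitely presented residually finite group. If
$\Gamma$ has an amenable normal subgroup $A$ that is not locally
finite, then $T_\infty(\Gamma)=0$.
\end{thm}

We will partition $\Gamma$ into finite pieces, invariantly under a
subgroup of finite index, and collapse each piece to a point.

\paragraph{The initial data} Choose a finite set $S_0\subset A$ that
generates an infinite subgroup. Choose a finite presentation of
$\Gamma$ whose generators include $S_0$ and whose relators, $t$ in
number, have length at most $3$. Let $X$ be its Cayley complex. This
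is a simply connected complex with vertex set $\Gamma$, on which
$\Gamma$ acts on the left. To each relator correspond elements
$g,g'\in\Gamma$ such that the $2$-cell of this relator based at $x$
has vertex set $\{x,xg,xg'\}$. Let $C$ be the finite set consisting
of $1$ and of all these elements $g,g'$.

Now fix an integer $k\geqslant1$ and make the following choices, in
this order.
\begin{enumerate}
\item[(a)] Take $B\subset A$ with $k$ elements, and set
$$S_1=S_0\cup\{g^{-1}bg:\ g\in C,\ b\in B\}.$$
Since $A$ is normal, $S_1\subset A$. Let $\ell\geqslant1$ bound the
word lengths of the elements of $S_1$, and set $\eta=1/(k\ell)$.
\item[(b)] Take a connected set $D$ of $k\ell$ vertices, containing
$1$, in the Cayley graph of $\langle S_0\rangle$ with respect to
$S_0$. Set $E=S_1\cup D$.
\item[(c)] Using the amenability of $A$, take a finite set
$F\subset A$ containing $1$ such that
$$|F\cap eF|\geqslant\left(1-\frac{\eta}{|E|}\right)|F\cup eF|
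\qquad\mbox{for all }e\in E.$$
\item[(d)] Let $W$ be a finite set containing $E$, $B^{-1}B$, and all
the elements of word length at most $\ell$. Using residual
finiteness, take a normal subgroup $N$ of $\Gamma$, of finite index
$n$, such that $N\cap F^{-1}WF=\{1\}$.
\end{enumerate}
By (d), the set $B$ and each of the sets $F\cup eF$ with $e\in E$ map
injectively to $\Gamma/N$.

\paragraph{A random partition} We use the standard device of taking
minima with respect to a random order, see for
instance~\cite{Broder}. Given a linear order on $\Gamma/N$, let
$c(x)$ be the element of $xF$ whose image in $\Gamma/N$ is the
smallest. Then $c(\nu x)=\nu c(x)$ for all $\nu\in N$. We call $x$
\emph{good} if $c(xe)=c(x)$ for all $e\in E$, and \emph{bad}
otherwise; this depends only on the coset $Nx$.

\begin{lemma}\label{order:lem}
For some order on $\Gamma/N$ at most $\eta n$ cosets are bad.
\end{lemma}

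\begin{proof}
We have $c(xe)=c(x)$ precisely when the smallest element of
$x(F\cup eF)$ lies in $x(F\cap eF)$. For a uniformly random order
this fails with probability at most $\eta/|E|$, by (c). So the
expected number of bad cosets is at most $\eta n$.
\end{proof}

Fix such an order. Join $x$ to $xs$ whenever $s\in S_1$ and
$c(x)=c(xs)$, and call the connected components of the resulting
graph \emph{classes}. The components obtained in the same way using
only $s\in S_0$ will be called \emph{blocks}. Each class is a union
of blocks, and $N$ permutes both the classes and the blocks. Since
$c$ is $N$-equivariant and constant on each class, a class maps
injectively to $\Gamma/N$.

\begin{lemma}\label{blocks:lem}
There are at most $2n/(k\ell)$ orbits of blocks under $N$.
\end{lemma}

\begin{proof}
The orbits of blocks give a partition of $\Gamma/N$. If $x$ is good,
then $c$ is constant on $xD$, so the block of $x$ contains $xD$ and
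has at least $k\ell$ elements. Hence at most $n/(k\ell)$ orbits
contain a good element, and at most $\eta n=n/(k\ell)$ orbits do not.
\end{proof}

\paragraph{Collapsing the classes} A block spans a connected subgraph
of $X$, but a class need not. To remedy this, take one class from
each $N$-orbit, and connect its blocks to each other by a minimal
collection of pairs $\{x,xs\}$ contained in the class, with
$s\in S_1$. For each such pair choose a path of length at most $\ell$
from $x$ to $xs$ in $X$. If the path is not a single edge, attach a
new edge from $x$ to $xs$, together with a disc bounded by this edge
and the path, and cut the disc by diagonals into at most $\ell$
triangles. Extend these attachments $N$-equivariantly, and call the
result $X'$.

The complex $X'$ is simply connected, and each class spans a
connected subgraph of it. By Lemma~\ref{blocks:lem}, the new
triangles fall into at most $2n/k$ orbits. Moreover, if $x$ and $y$
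are vertices of the same cell of $X'$, then $x^{-1}y\in W$.

Let $Z$ be the simplicial complex whose vertices are the classes,
where a set of classes spans a simplex if all its members contain
vertices of one and the same cell of $X'$.

\begin{lemma}\label{collapse:lem}
The action of $N$ on $Z$ satisfies the assumptions of
Lemma~\ref{upper:lem}.
\end{lemma}

\begin{proof}
Sending each vertex to its class extends to a cellular map $X'\to Z$.
Given an edge loop in $Z$, lift each of its edges to $X'$, and join
consecutive lifts by a path within their common class. We get a loop
in $X'$ which maps to the given one, up to constant steps. Hence $Z$
is simply connected.

Suppose that $\nu\in N$ maps a simplex to itself. Then there are
vertices $x,y$ of one cell of $X'$ such that $\nu$ sends the class of
$x$ to that of $y$. It follows that $\nu c(x)=c(y)$. Writing
$c(x)=xf$ and $c(y)=yf'$ with $f,f'\in F$, we obtain
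$$c(x)^{-1}\nu\,c(x)=f^{-1}(x^{-1}y)f'\in N\cap F^{-1}WF,$$
so $\nu=1$. The remaining assumptions are clear.
\end{proof}

\paragraph{Proof of Theorem~\ref{rf:thm}} We count the orbits of
triangles of $Z$. Those coming from the new triangles of $X'$ number
at most $2n/k$. Consider next one relator, whose cells have vertex
sets $\{x,xg,xg'\}$ and form $n$ orbits under $N$. For at most
$3\eta n$ of these orbits one of the three vertices is bad.

Suppose that all three are good, and let $b\in B$. Since
$xbg=xg\cdot(g^{-1}bg)$ and $g^{-1}bg\in S_1$, the elements $xbg$ and
$xg$ lie in the same class. The same holds with $g'$ or $1$ in place
of $g$. Thus the $k$ cells based at the points $xb$, which belong to
distinct orbits, all give the same simplex of $Z$. Therefore the
cells with three good vertices produce at most $n/k$ orbits of
simplices. Lemmas~\ref{upper:lem} and~\ref{collapse:lem} now yield
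$$\frac{T(N)}{n}\leqslant t\left(\frac1k+3\eta\right)+\frac2k
\leqslant\frac{4t+2}{k}.$$
As $t$ does not depend on $k$, the theorem follows.\finedimo

\begin{cor}\label{rf:cor}
Every finitely presented residually finite amenable group $\Gamma$
has $T_\infty(\Gamma)=0$.
\end{cor}

\begin{proof}
If $\Gamma$ is finite, its trivial subgroup has finite index and
presentation length $0$. Otherwise apply Theorem~\ref{rf:thm} with
$A=\Gamma$.
\end{proof}

\section{A finitely presented elementary amenable
group}\label{group:sec}

We now construct our example and show that it is finitely presented.
This is done in two steps, first for a fixed finite number of copies
of $K$ and then for infinitely many.

\subsection{Description of the group}

Define $\theta:H\to Q$ by
$$\theta(h)=X_1^{-\tau_1(h)}X_2^{-\tau_2(h)}X_3^{-\tau_3(h)}.$$
This is a surjective homomorphism with kernel $\Sym(\Omega)$. The
group $H$ acts on the finitely supported functions $v:\Omega\to K$ by
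the rule
$$(hv)(h\omega)=\theta(h)\,v(\omega).$$
We write $\delta_\omega$ for the function equal to $1$ at $\omega$
and to $0$ elsewhere.

\begin{defn}\label{G:def}
Let $V$ be the $H$-module of finitely supported functions
$v:\Omega\to K$ such that $\sum_\omega v(\omega)=0$. We set
$G=V\rtimes H$.
\end{defn}

The kernel of the map $G\to Q$ induced by $\theta$ is
$V\rtimes\Sym(\Omega)$, an extension of an abelian group by a locally
finite one. Hence $G$ is elementary amenable. If $\Lambda=\Z/p$, this
kernel is itself locally finite.

\subsection{Finite presentability}

\paragraph{Finitely many copies of $K$} The following argument is
modelled on Baumslag's~\cite{Ba}, in that one additive relation
propagates a single commutation relation to infinitely many.

\begin{prop}\label{fibre:prop}
Let $m\geqslant1$, and let $H$ act on $K^m$ through $\theta$. Then
$P=K^m\rtimes H$ is finitely presented.
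\end{prop}

\begin{proof}
We first single out some elements and subgroups of $H$. For each
$i\in\{1,2,3\}$ denote the other two indices by $i'$ and $i''$.
\begin{itemize}
\item Let $s_{i,j}$ be the transposition of $(i,j)$ and $(i,j+1)$.
\item Let $D_i$ be the pointwise stabilizer in $H$ of the set
$\{(i,j):j\geqslant2\}$.
\item Let $g_i$ be the element that sends $(i,j)$ to $(i,j+1)$ and
$(i',j+1)$ to $(i',j)$ for all $j\geqslant1$, sends $(i',1)$ to
$(i,1)$, and fixes the ray $i''$.
\end{itemize}
Then $s_{i,2}$ centralizes $D_i$, and for $n\geqslant0$ we have
$$g_i^{-1}D_ig_i\subset D_i,\qquad
g_i^{\,n}s_{i,2}\,g_i^{-n}=s_{i,n+2}.$$
Choose $d_i\in D_i$ with $\theta(d_i)=X_{i''}/X_{i'}$. Since
$X_i=\pm X_{i'}\pm X_{i''}$, there are signs
$\varepsilon_i,\varepsilon_i'$ such that
$$\theta(g_i^{-1})=X_i/X_{i'}=\varepsilon_i+\varepsilon_i'\,\theta(d_i).$$

Let $\Gamma$ be obtained from the free product of $H$ and the free
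group on $a_1,\ldots,a_m$ by imposing the following relations for
every $a\in\{a_1,\ldots,a_m\}$:
\begin{enumerate}
\item[(r1)] $g_i^{-1}a\,g_i=a^{\varepsilon_i}\cdot
d_i\,a^{\varepsilon_i'}d_i^{-1}$ for $i=1,2,3$;
\item[(r2)] $a$ commutes with $s_{i,1}$ and $s_{i,2}$ for $i=1,2,3$,
and with the transpositions of $\{(1,1),(2,1),(3,1)\}$.
\end{enumerate}
By Theorem~\ref{brown:thm} the group $\Gamma$ is finitely presented.
The relations hold in $P$ for the standard basis vectors of $K^m$, so
we have a surjection $\pi:\Gamma\to P$ which is the identity on $H$.

Let $A_i$ be the subgroup of $\Gamma$ generated by $D_i$ and
$a_1,\ldots,a_m$. By (r1) we have $g_i^{-1}A_ig_i\subset A_i$, whence
$A_i\subset g_i^{\,n}A_i\,g_i^{-n}$ for all $n\geqslant0$. By (r2),
$s_{i,2}$ centralizes $A_i$. Therefore $s_{i,n+2}$ centralizes
$g_i^{\,n}A_i\,g_i^{-n}$, and in particular it commutes with
$a_1,\ldots,a_m$. These transpositions, together with those listed in
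(r2), generate $\Sigma=\Sym(\Omega)$. So $a_1,\ldots,a_m$ centralize
$\Sigma$, and $\Sigma$ is normal in $\Gamma$.

Since $\Sigma\cap\ker\pi=\{1\}$, the projection
$\Gamma\to\Gamma/\Sigma$ maps $\ker\pi$ isomorphically onto the
kernel of
$$\Gamma/\Sigma\longrightarrow P/\Sigma=K^m\rtimes Q.$$
By Corollary~\ref{baumslag:cor}, the latter kernel is the normal
closure of finitely many elements. Their preimages in $\ker\pi$
normally generate a subgroup of $\ker\pi$ with the same image as
$\ker\pi$, that is, they normally generate $\ker\pi$. Hence $P$ is
finitely presented.
\end{proof}

\paragraph{Passing to infinitely many copies} We now use the multiple
transitivity of $\Sym(\Omega)$, much as in Cornulier's work on
finitely presented permutational wreath products~\cite{Cor}.

\begin{prop}\label{fp:prop}
The group $G$ is finitely presented.
\end{prop}

\begin{proof}
Set $\omega_j=(1,j)$ and $I=\{\omega_1,\ldots,\omega_4\}$. Let $H_I$
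be the pointwise stabilizer of $I$ in $H$. Renumbering the first ray
gives an isomorphism $H_I\cong H$ that respects $\theta$. In
particular $\theta(H_I)=Q$ and $H=\Sym(\Omega)H_I$. Let
$V_I\cong K^3$ consist of the elements of $V$ supported in $I$, and
set
$$M=\Sym(I)\times H_I,\qquad G_I=V_I\rtimes M.$$
The subgroup $V_I\rtimes H_I$ has finite index in $G_I$, so $G_I$ is
finitely presented by Proposition~\ref{fibre:prop}. As $M$ is
finitely generated, the amalgam $G_I*_MH$ is finitely presented as
well.

For $\kappa\in K$ let
$y(\kappa)=\kappa(\delta_{\omega_1}-\delta_{\omega_2})\in V_I$. Let
$\Gamma$ be the quotient of the amalgam by the two relations saying
that $y(1)$ commutes with the transpositions $(\omega_3\ \omega_5)$
and $(\omega_4\ \omega_5)$. These hold in $G$, so there is a natural
homomorphism $\pi:\Gamma\to G$. We show that it is an
isomorphism.\vspace{3mm}

\noindent (1) \emph{In $\Gamma$, each $y(\kappa)$ centralizes
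$\Sigma=\Sym(\Omega\setminus\{\omega_1,\omega_2\})$.} The subgroup
$\Sym(\Omega\setminus I)$ of $H_I$ centralizes $V_I$. Conjugating the
two relations by it, we see that $y(1)$ commutes with
$(\omega_3\ \omega)$ and $(\omega_4\ \omega)$ for all
$\omega\notin I$, and these transpositions generate $\Sigma$. Next,
$H_I$ normalizes $\Sigma$, and $hy(1)h^{-1}=y(\theta(h))$ for
$h\in H_I$. So $y(q)$ centralizes $\Sigma$ for all $q\in Q$. Since
$Q$ generates $K$ additively, the claim follows.\vspace{3mm}

\noindent (2) For distinct $\alpha,\beta\in\Omega$ we set
$$y_{\alpha\beta}(\kappa)=\sigma\,y(\kappa)\,\sigma^{-1}\in\Gamma,$$
where $\sigma\in\Sym(\Omega)$ sends $\omega_1$ to $\alpha$ and
$\omega_2$ to $\beta$. By (1) this does not depend on $\sigma$.
Conjugation by $\Sym(\Omega)$ permutes these elements by acting on
the subscripts, and for $\alpha,\beta\in I$ we have
$y_{\alpha\beta}(\kappa)=\kappa(\delta_\alpha-\delta_\beta)\in V_I$.
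Any four points of $\Omega$ can be moved into $I$ by an element of
$\Sym(\Omega)$. Hence any two of the elements
$y_{\alpha\beta}(\kappa)$ commute, each $y_{\alpha\beta}$ is a
homomorphism, and for distinct $\alpha,\beta,\gamma$ we have
$$y_{\beta\alpha}(\kappa)=y_{\alpha\beta}(\kappa)^{-1},\qquad
y_{\alpha\beta}(\kappa)\,y_{\beta\gamma}(\kappa)=y_{\alpha\gamma}(\kappa).$$
The subgroup $Y$ generated by all these elements is therefore
abelian, and it is generated by the subgroups
$y_{\alpha\omega_1}(K)$ with $\alpha\neq\omega_1$. On the other hand,
$\pi(y_{\alpha\omega_1}(\kappa))=\kappa(\delta_\alpha-\delta_{\omega_1})$
and
$$V=\bigoplus_{\alpha\neq\omega_1}K(\delta_\alpha-\delta_{\omega_1}).$$
So $\pi$ maps $Y$ isomorphically onto $V$.\vspace{3mm}

\noindent (3) The subgroup $Y$ is normalized by $\Sym(\Omega)$. It is
also normalized by $H_I$, because for $h\in H_I$ and
$\sigma'=h\sigma h^{-1}\in\Sym(\Omega)$ we have
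$$h\,\sigma y(\kappa)\sigma^{-1}h^{-1}
=\sigma'\,y(\theta(h)\kappa)\,\sigma'^{-1}.$$
Thus $H$ normalizes $Y$. As $Y$ contains $V_I$, we get $\Gamma=YH$.
Since $\pi$ is the identity on $H$ and maps $Y$ isomorphically onto
$V$, it is an isomorphism.
\end{proof}

\section{Subgroups of finite index}\label{main:sec}

We can now formulate our main result. Recall that $\F$ is the field
of fractions of $\Lambda$.

\begin{thm}\label{main:thm}
The group $G$ of Definition~\ref{G:def} is finitely presented and
elementary amenable, and for $\Lambda=\Z/p$ it is an extension of a
locally finite group by $\Z^2$. Every subgroup $G'$ of finite index
in $G$ satisfies
$$T(G')\ \geqslant\ \dim H^2(G';\F)\ \geqslant\ \frac12\,[G:G'].$$
In particular, $T_\infty(G)\geqslant1/2$.
\end{thm}

Two more ingredients are needed, namely a description of the
subgroups $G'$ and a supply of invariant bilinear forms on $V$.

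\paragraph{The finite quotients of $G$} It is here that we use the
condition $\sum_\omega v(\omega)=0$.

\begin{lemma}\label{index:lem}
Every subgroup $G'$ of finite index in $G$ has the form
$V\rtimes U$, with $\Alt(\Omega)\subset U\subset H$. If
$L=\theta(U)$, then $[G:G']\leqslant2\,[Q:L]$.
\end{lemma}

\begin{proof}
Let $N\subset G'$ be a normal subgroup of $G$ of finite index. Being
infinite and simple, $\Alt(\Omega)$ is contained in $N$. Hence $N$
contains $\sigma v-v$ for all $v\in V$ and $\sigma\in\Alt(\Omega)$.
Given distinct $\alpha,\beta,\gamma\in\Omega$, choose $\sigma$ fixing
$\gamma$ and sending $\alpha$ to $\beta$. For
$v=\kappa(\delta_\alpha-\delta_\gamma)$ we get
$\sigma v-v=\kappa(\delta_\beta-\delta_\alpha)$, and these elements
generate $V$. So $G'$ contains $V\rtimes\Alt(\Omega)$, and
$G'=V\rtimes U$ with $U=G'\cap H$. Finally,
$$[G:G']=[Q:L]\cdot[\Sym(\Omega):U\cap\Sym(\Omega)]\leqslant2\,[Q:L].
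\qedhere$$
\end{proof}

\paragraph{An alternating form on $K$} To distinguish an element $q$
of $Q\subset K$ from the corresponding element of the group ring
$\Lambda[Q]$, we denote the latter by $[q]$.

\begin{lemma}\label{form:lem}
There is an alternating $\Lambda$-bilinear map
$d:K\times K\to\Lambda[Q]$ such that $d(z,1)=[1]$ and
$d(qf,qg)=[q]\,d(f,g)$ for all $f,g\in K$ and $q\in Q$.
\end{lemma}

\begin{proof}
Introduce a second variable $x$, and set $u=xz$ and $w=(1+x)(1+z)$.
Then $x+z=w-u-1$. So $u$ and $w$ are algebraically independent, and
they generate the ring of symmetric polynomials in $x$ and $z$. We
identify $\Lambda[Q]$ with $\Lambda[u^{\pm1},w^{\pm1}]$ by
$[q]=q(x)q(z)$, and we define
$$d(f,g)=\frac{f(z)g(x)-f(x)g(z)}{z-x}.$$
This expression is bilinear and alternating, and it satisfies the two
required identities. If $f$ and $g$ are polynomials, it is a
symmetric polynomial, so it lies in $\Lambda[Q]$. For arbitrary $f$
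and $g$ there is $q\in Q$ such that $qf$ and $qg$ are polynomials,
and then $d(f,g)=[q]^{-1}d(qf,qg)\in\Lambda[Q]$.
\end{proof}

\paragraph{Proof of Theorem~\ref{main:thm}} The first sentence of the
statement was proved in Section~\ref{group:sec}, and the first
inequality is Lemma~\ref{lower:lem}. Let $G'=V\rtimes U$ and
$L=\theta(U)$ be as in Lemma~\ref{index:lem}. It suffices to show
that $\dim H^2(G';\F)\geqslant[Q:L]$.

Take a function $\lambda:Q\to\F$ that is constant on the cosets of
$L$, extend it linearly to $\Lambda[Q]$, and set
$$b_\lambda(v,v')=\lambda\Big(\sum_{\omega\in\Omega}
d\big(v(\omega),v'(\omega)\big)\Big)\qquad(v,v'\in V).$$
This is an alternating bilinear form. Replacing $v,v'$ by $hv,hv'$
with $h\in U$ multiplies the sum by $[\theta(h)]$, and
$\theta(h)\in L$. So $b_\lambda$ is $U$-invariant. Writing the
product in $G'$ as $(v,h)(v',h')=(v+hv',hh')$, we define
$$c_\lambda\big((v,h),(v',h')\big)=b_\lambda(v,hv').$$
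For three elements $(v_i,h_i)$, the cocycle identity for $c_\lambda$
reads
\begin{multline*}
b_\lambda(v_1,h_1v_2)+b_\lambda(v_1+h_1v_2,\,h_1h_2v_3)\\
=b_\lambda(v_2,h_2v_3)+b_\lambda(v_1,\,h_1v_2+h_1h_2v_3),
\end{multline*}
and it holds by bilinearity and invariance. We thus have a linear map
$\lambda\mapsto[c_\lambda]$ from a space of dimension $[Q:L]$ to
$H^2(G';\F)$.

Suppose that $c_\lambda$ is a coboundary. Its restriction to the
abelian group $V$, which is $b_\lambda$, is then symmetric. Since
$b_\lambda$ is also alternating and the characteristic is not $2$, we
get $b_\lambda=0$. But for $q\in Q$ and distinct
$\alpha,\beta,\gamma\in\Omega$ we have
$$b_\lambda\big(qz(\delta_\alpha-\delta_\beta),\
q(\delta_\alpha-\delta_\gamma)\big)=\lambda\big(d(qz,q)\big)=\lambda(q).$$
Hence $\lambda=0$, the map is injective, and the theorem is
proved.\finedimo

\begin{rem}
For $\Lambda=\Z$ the theorem says that the second \emph{rational}
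Betti number of the subgroups of finite index of $G$ is at least half
the index, although all the $\ell^2$-Betti numbers of $G$
vanish~\cite{CG}. There is no conflict with L\"uck's approximation
theorem~\cite{Lu}, since by Lemma~\ref{index:lem} these subgroups all
contain $V\rtimes\Alt(\Omega)$.
\end{rem}

\begin{rem}
The group $\Z^2$ in Theorem~\ref{main:thm} cannot be replaced by
$\Z$. By another theorem of Bieri and Strebel~\cite{BS78}, a finitely
presented group mapping onto $\Z$ is an HNN extension whose base is a
finitely generated subgroup of the kernel. If the kernel is locally
finite, the base is finite, and amenability forces both associated
subgroups to equal the base. The group is then virtually cyclic, and
its stable presentation length is zero.
\end{rem}

\begin{rem}
Finitely generated metabelian groups and finitely generated linear
groups are residually finite, so by Corollary~\ref{rf:cor} no
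counterexample to Yoshida's question belongs to either class. Our
group $G$, in contrast, contains every finite group, and this is what
restricts its finite quotients. We do not know whether a finitely
presented \emph{solvable} group can have positive stable presentation
length.
\end{rem}

\end{document}
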